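\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmint}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\eps}{\varepsilon}

\title{3-Sasaki manifolds beyond the toric Betti number bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct compact simply connected 3-Sasaki manifolds of dimension 19 with $b_2=2$ and of dimension 11 with $b_2\geq5$.
Boyer, Galicki and Mann proved in 1998 that a smooth reduction of a sphere by a torus has $b_2\leq4$ in dimensions 11 and 15, and $b_2\leq1$ in all higher dimensions. Our examples show that neither bound holds for 3-Sasaki manifolds in general.
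They are reductions of spheres by $\Sp(1)\times T^2$ and $\Sp(1)^3\cdot T^5$. Their smoothness and their second Betti numbers are governed by the special members of a pencil of torus invariant divisors in the twistor space.
\end{abstract}

\maketitle

\section*{Introduction}

Recall that a Riemannian manifold $\cS$ is 3-Sasaki if its metric cone is hyper-K\"ahler. It is then an Einstein manifold of positive scalar curvature and dimension $4n+3$, and it fibers in circles over a complex contact orbifold $\cZ$, its twistor space. In this article we construct compact 3-Sasaki manifolds whose second Betti number is larger than that of any toric one of the same dimension.

In dimension 7 every value of $b_2$ occurs. This was proved by C. Boyer, K. Galicki, B. Mann and E. Rees \cite{BGMR98}, by reducing spheres by tori. In higher dimensions that construction meets an obstruction modulo 2. Boyer, Galicki and Mann \cite{BGM98} showed that a smooth reduction $\cS$ of a sphere by a torus satisfies the sharp bounds
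\begin{equation}\label{eq:BGM}
b_2(\cS)\leq4\quad\text{if }\dim\cS=11,15,\qquad\qquad b_2(\cS)\leq1\quad\text{if }\dim\cS\geq19.
\end{equation}
By a theorem of R. Bielawski \cite{Bie99}, every toric 3-Sasaki manifold is such a reduction up to a finite cover. Regular 3-Sasaki manifolds have $b_2\leq1$ in all dimensions \cite{LS94,GS96}, and the non-toric examples of Boyer, Galicki and P. Piccinni \cite{BGP02} also obey (\ref{eq:BGM}). This leaves the question whether (\ref{eq:BGM}) is a property of torus quotients or of 3-Sasaki geometry; see \cite{BG99,BG08} for background and related problems. To our knowledge no manifold violating either bound was known. We prove that both bounds fail.

\begin{thmint}\label{thmint:19}
There are infinitely many pairwise non-isomorphic compact simply connected 3-Sasaki manifolds of dimension 19 with $H_2(\cS,\Z)=\Z^2$.
\end{thmint}

\begin{thmint}\label{thmint:11}
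There is a compact simply connected 3-Sasaki manifold of dimension 11 with $b_2(\cS)\geq5$.
\end{thmint}

We do not decide whether $b_2$ is bounded in each dimension above 7, nor whether (\ref{eq:BGM}) fails in dimension 15 or in a dimension above 19.

A related picture appears in C. van Coevering's study of toric 3-Sasaki 7-manifolds \cite{vC12}. There the complex moment map of a 2-torus cuts out a pencil of invariant divisors in $\cZ$. Exactly $b_2(\cS)+2$ of its members are special, and they sit at the differences of consecutive stabilizers of the action. Our examples carry a similar pencil, without the toric hypothesis. We locate its special members, test smoothness on them, and obtain cohomology classes from the circles which fix points on them.

The gain over (\ref{eq:BGM}) has a simple source. With $r$ weights, the special members of a toric example sit at differences of weights, and differences span a lattice of rank $r-1$. In our examples they sit at sums as well as differences, and these span a lattice of rank $r$. An obstruction modulo 2 cannot tell a sum from a difference.

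Several ingredients are borrowed. Forcing a member of the pencil to split is the hyper-K\"ahler modification of A. Dancer and A. Swann \cite{DS06}. Reductions by the product of $\Sp(1)$ and a torus were studied in \cite{BGP02,BP10}. In particular, \cite{BGP02} contains smooth circle reductions of the homogeneous 19-manifold from which Theorem~\ref{thmint:19} starts. The gluing of copies of $\C^2\otimes\C^2\otimes\C^2$ along a tree is familiar from gauge theory \cite{Gai12,HM11}, and the pattern of sums and differences is that of P. Kronheimer's ALE spaces of type $D$ \cite{Kro89}.

Section~\ref{sec:prelim} recalls 3-Sasaki reduction and the representations we use. In Section~\ref{sec:pencil} we introduce the pencil and relate its special members to $b_2$. The two families of reductions are defined and shown to be smooth in Section~\ref{sec:smooth}, and their Betti numbers are treated in Section~\ref{sec:conseq}. Section~\ref{sec:examples} gives explicit weights and completes the proofs of both theorems.

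\section{3-Sasaki manifolds}\label{sec:prelim}

\subsection{Reduction}

Let $V$ be a quaternionic Hermitian vector space and $G\subset\Sp(V)$ a compact group, with quadratic moment map $\mu:V\to\mathfrak g^*\otimes\R^3$. Let $N$ be the intersection of $\mu^{-1}(0)$ with the unit sphere. If $N$ is nonempty and $G$ acts freely on it, then $N$ is smooth and $N/G$ is a compact 3-Sasaki manifold of dimension $4(\dim_\Ha V-\dim G)-1$ \cite{BGM94}.

A choice of one of the complex structures of $V$ splits the moment map as $\mu=(\mu^\R,\mu^\C)$. Up to constant factors,
\[
\langle\mu^\R(x),\zeta\rangle=(\sqrt{-1}\,\zeta x,x),\qquad \langle\mu^\C(x),\zeta\rangle=\omega(\zeta x,x),
\]
where $\omega$ is the complex symplectic form. The second formula also holds for $\zeta\in\mathfrak g_\C$. We use the Kempf--Ness theorem in the following form \cite{Sch89}. The closure of each $G_\C$-orbit contains exactly one $G$-orbit of zeros of $\mu^\R$, and this identifies $(\mu^\R)^{-1}(0)/G$ homeomorphically with the affine quotient $V/\!/G_\C$.

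\subsection{Representations of $\Sp(1)$}

Let $E$ be a Euclidean space. The group $\Sp(1)\times\SO(E)$ acts on $\Ha\otimes_\R E$. Write $u=u^0+iu^1+ju^2+ku^3$ with $u^m\in E$. The following is standard \cite{BGM94,BGP02}.

\begin{lem}\label{lem:frame}
The moment map of $\Sp(1)$ vanishes at $u$ if and only if $u^0,\dots,u^3$ are orthogonal and of equal length. In that case, if $u\neq0$ and $F$ is their span, the three components of the moment map of $\SO(E)$ form a basis of $\Lambda^+F$ or of $\Lambda^-F$.
\end{lem}

\begin{proof}
The first moment map is the trace-free part of the Gram matrix of the $u^m$, under $S^2_0\R^4\cong\R^3\otimes\R^3$. The components of the second are $u^0\wedge u^1\pm u^2\wedge u^3$ and its cyclic permutations in $1,2,3$, with a common sign.
\end{proof}

We need two special cases:
\[
W=\Ha\otimes\R^4=\C^2\otimes\C^2\otimes\C^2,\qquad U=\Ha\otimes\R^3=\C^2\otimes\C^3.
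\]
These are representations of $\Sp(1)^3$ and of $\Sp(1)\times\SO(3)$. The three factors of $W$ play symmetric roles, so Lemma~\ref{lem:frame} gives the following.

\begin{lem}\label{lem:vanish}
If one of the three moment maps vanishes at $w\in W$, then so does a second one. If all three vanish, then $w=0$. If the moment map of $\Sp(1)$ vanishes at $u\in U$, then $u=0$.
\end{lem}

Identify $\mathfrak{sl}_2$ with $S^2\C^2$. For a basis $l,v$ of $\C^2$, the element $l^2$ is nilpotent with kernel $\C l$, and $lv$ is semisimple with eigenlines $\C l$ and $\C v$. We count zero as nilpotent.

\begin{lem}\label{lem:normal}
\textup{(i)} Up to a permutation of the factors, every $w\in W$ has one of the following forms in suitable bases $l_e,v_e$. The complex moment maps are as listed, up to nonzero factors, and $\beta$ denotes a tensor of rank two.
\[
\begin{array}{l|l}
w & (\mu_1^\C,\mu_2^\C,\mu_3^\C)\\ \hline
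0\ \text{ or }\ l_1l_2l_3 & (0,0,0)\\
l_1\otimes\beta & (l_1^2,0,0)\\
l_1l_2v_3+l_1v_2l_3+v_1l_2l_3 & (l_1^2,l_2^2,l_3^2)\\
l_1l_2l_3+v_1v_2v_3 & (l_1v_1,l_2v_2,l_3v_3)
\end{array}
\]

\textup{(ii)} For $u\in U$, either both complex moment maps are nilpotent, or $u=l\otimes n'+v\otimes n$ with $n,n'$ independent null vectors. In the second case the moment maps are nonzero multiples of $lv$ and $n\times n'$. If the complex moment map of $\SO(3)$ vanishes, then $u=l\otimes n$ for some $n\in\C^3$, and that of $\Sp(1)$ is a multiple of $l^2$.
\end{lem}

\begin{proof}
The list in (i) is the classical orbit classification \cite[Ch.~14]{GKZ94}. The map $\mu_1^\C$ is obtained by contracting $w\otimes w$ in the other two factors. In (ii), regard $u$ as a pair of vectors $u_1,u_2\in\C^3$. The two moment maps are their Gram matrix and $u_1\times u_2$. The square length of $u_1\times u_2$ is the Gram determinant, and the claims follow.
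\end{proof}

The moment map of a group $\Sp(1)$ or $\SO(3)$ at a point is a $3\times3$ real matrix. Its complex part is nilpotent exactly when the two corresponding columns are orthogonal and of equal length. Hence:

\begin{lem}\label{lem:conformal}
If such a moment map $\mu$ has nilpotent complex part for every complex structure, then $\mu$ is a multiple of an orthogonal matrix. If moreover $\mu\neq0$, then its stabilizer in the group is the center, and its pairing with any nonzero element of the Lie algebra is nonzero.
\end{lem}

\section{Pencils of invariant divisors}\label{sec:pencil}

\subsection{The pencil and its special members}

Let $T^2$ act diagonally on $\Ha^2$, with moment map $\nu=(\nu_1,\nu_2)$. Each $\nu_j:\Ha\to\R^3$ is the cone on the Hopf map. It is onto and vanishes only at $q_j=0$. In complex coordinates $q_j=(q_j',q_j'')$ we have $\nu_j^\C=q_j'q_j''$.

Let $H$ be a product of copies of $\Sp(1)$, let $K$ be a torus, and let $R$ be a quaternionic representation of $H\times K$ with finite kernel. Write $\mu_H$ and $\lambda$ for the moment maps of $H$ and $K$ on $R$. Given a homomorphism $\chi=(\chi_1,\chi_2):K\to T^2$, we let $K$ act on $\Ha^2$ through $\chi^{-1}$. Let $G$ be the image of $H\times K$ acting on $V=R\oplus\Ha^2$. Then $N$ consists of the unit vectors $(x,q)$ with
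\begin{equation}\label{eq:zero}
\mu_H(x)=0,\qquad \langle\lambda(x),\gamma\rangle=\langle\nu(q),\chi_*\gamma\rangle\quad\text{for all }\gamma\in\mathfrak k.
\end{equation}

The torus $T^2$ commutes with $G$ and so acts on $\cS=N/G$. As in \cite{vC12}, the equations $\langle\nu^\C,\sigma\rangle=0$, for $[\sigma]\in\mathbb P(\mathfrak t^2_\C)$, define a pencil of invariant divisors $X_\sigma$ in the twistor space. The two coordinate members have the split equations $q_j'q_j''=0$. The other \emph{special members} are those of the form $X_{\chi_*\gamma}$, with $\gamma$ as in the next lemma.

\begin{lem}\label{lem:member}
Let $(x,q)\in N$, and suppose that $(h,\gamma)\in\mathfrak h_\C\oplus\mathfrak k$ annihilates $x$. Then $\langle\lambda^\C(x),\gamma\rangle=\langle\nu^\C(q),\chi_*\gamma\rangle=0$.
\end{lem}

\begin{proof}
The complex moment map of $R$ at $x$ vanishes on $(h,\gamma)$. Now apply (\ref{eq:zero}).
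\end{proof}

\subsection{Special members and the second Betti number}

In this subsection we assume that $G$ acts freely on $N$.

\begin{prop}\label{prop:lower}
Let $\cS'$ be a connected component of $\cS$ and $N'$ its preimage in $N$. Suppose that $N'$ contains a point with $q=0$. Suppose also that $\mathfrak k$ is spanned by the vectors $\gamma$ such that $\gamma x\in\mathfrak hx$ for some $(x,q)\in N'$. Then $b_2(\cS')\geq\dim K$.
\end{prop}

\begin{proof}
Choose a $T^2$-invariant connection on the principal $G$-bundle $N'\to\cS'$. For $\varphi\in\mathfrak k^*$ let $\theta$ be the $\varphi$-component of the connection form. Then $d\theta$ descends to $\cS'$, and we show that $\varphi\mapsto[d\theta]\in H^2(\cS',\R)$ is injective.

Suppose that $d\theta=d\alpha$ for a 1-form $\alpha$ on $\cS'$, which we may take to be $T^2$-invariant. The form $\theta-\alpha$ on the connected manifold $N'$ is closed and $G\times T^2$-invariant. Its value on the vector field of $(h,\gamma,\sigma)\in\mathfrak h\oplus\mathfrak k\oplus\mathfrak t^2$ is therefore a constant. This constant is $\varphi(\gamma)+\psi(\sigma)$ for some linear form $\psi$.

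All of $T^2$ fixes a point with $q=0$, so $\psi=0$. If $(h,\gamma)$ annihilates $x$, then $(h,\gamma,\chi_*\gamma)$ annihilates $(x,q)$, so $\varphi(\gamma)=0$. These $\gamma$ span $\mathfrak k$, and thus $\varphi=0$.
\end{proof}

Now take $K=T^2$ and $\chi=\mathrm{id}$. Suppose that $H$ acts freely on the zeros of $\mu_H$ in the unit sphere of $R$, with quotient $\cS_0$. Then $\cS$ has the same dimension as $\cS_0$, and it is obtained from $\cS_0$ by two modifications in the sense of \cite{DS06}. Let $\Sigma_j\subset\cS_0$ be the zero set of the $j$th component $\lambda_j:\cS_0\to\R^3$ of $\lambda$.

\begin{prop}\label{prop:split}
Suppose that $H\times K$ acts freely on $N$, that $\cS_0$ is 2-connected, and that $\Sigma_1,\Sigma_2$ are nonempty and connected. Then $\cS$ is connected and simply connected, and $H_2(\cS,\Z)=\Z^2$.
\end{prop}

\begin{proof}
If $x=0$ in (\ref{eq:zero}), then $q=0$. So after rescaling we can identify $P=N/H$ with
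\[
\{(s,q)\in\cS_0\times\Ha^2:\lambda(s)=\nu(q)\}.
\]
Every $s\in\cS_0$ occurs, and $q_j=0$ exactly when $s\in\Sigma_j$. Since $K$ acts freely on $P$, the $j$th circle acts freely on $\Sigma_j$, and $K$ acts freely on $\Sigma_1\cap\Sigma_2$. Hence $\Sigma_1$ and $\Sigma_2$ are transversely cut out submanifolds of codimension 3 which meet transversely.

Put $\Omega=\cS_0\setminus(\Sigma_1\cup\Sigma_2)$. It is simply connected. The group $\pi_2(\Omega)=H_2(\Omega)$ is generated by two small spheres, one linking each $\Sigma_j$. The part $P^\circ$ of $P$ over $\Omega$ is a principal $T^2$-bundle, pulled back from two Hopf bundles by the maps $\lambda_j/|\lambda_j|$. The boundary map $\pi_2(\Omega)\to\pi_1(T^2)$ therefore sends the two spheres to a basis, and is an isomorphism. So $P^\circ$ is 2-connected.

The complement of $P^\circ$ in $P$ has codimension 4, so $P$ is 2-connected as well. The claim follows from the homotopy sequence of $T^2\to P\to\cS$.
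\end{proof}

\section{Smooth reductions}\label{sec:smooth}

\subsection{Dimension 19}\label{subsec:19}

Let $H=\Sp(1)$ and $R=\Ha\otimes\R^8$. By Lemma~\ref{lem:frame}, $\cS_0$ is the quotient of the Stiefel manifold $V_4(\R^8)$ by a free action of $\Sp(1)$. It is a 2-connected homogeneous 3-Sasaki manifold of dimension 19.

Write $\R^8=\R^2_1\oplus\dots\oplus\R^2_4$. The torus
\[
K=\{(\tau_1,\tau_2,\tau_3)\in\U(1)^3:\tau_1\tau_2\tau_3=1\}
\]
acts by rotating $\R^2_i$ through $\tau_i$ for $i\leq3$, and trivially on $\R^2_4$. Denote the corresponding weights by $\alpha_1,\alpha_2,\alpha_3$ and $\alpha_4=0$. The six weights $\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$ are the vertices of an affinely regular hexagon. The lattice of circles in $K$ is $\Lambda=\{\xi\in\Z^3:\sum\alpha_i(\xi)=0\}$, where $\alpha_i(\xi)$ is the $i$th coordinate of $\xi$.

\begin{defn}\label{defn:19}
A basis $\xi_1,\xi_2$ of $\Lambda$ is \emph{admissible} if the following hold for $\xi=\xi_1$ and for $\xi=\xi_2$.
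\begin{enumerate}
\item[(a)] The numbers $0,|\alpha_1(\xi)|,|\alpha_2(\xi)|,|\alpha_3(\xi)|$ are distinct.
\item[(b)] $\alpha_1(\xi)\not\equiv\alpha_2(\xi)\pmod3$.
\end{enumerate}
\end{defn}

A basis identifies $K$ with $T^2$, and we take $\chi$ to be this identification. We write $\cS(\xi_1,\xi_2)$ for the resulting reduction of $S^{39}$ by $G=\Sp(1)\times K$.

\begin{thm}\label{thm:smooth19}
If $\xi_1,\xi_2$ is admissible, then $G$ acts freely on $N$. So $\cS(\xi_1,\xi_2)$ is a compact 3-Sasaki manifold of dimension 19.
\end{thm}

\begin{proof}
The vector $u=(1,0,i,0,j,0,k,0)$ has $\mu_H(u)=0$ and $\lambda(u)=0$. Hence $N$ is nonempty and $\Sigma_1\cap\Sigma_2\neq\emptyset$.

Let $(h,t)$ fix $(u,q)\in N$. We have $u\neq0$, so $t=1$ implies $h=1$. Suppose that $t\neq1$. Let $J=\{j:q_j=0\}$, and let $K_J$ be the subtorus generated by the $\xi_j$ with $j\in J$. Then $t\in K_J$, so $J\neq\emptyset$. By (\ref{eq:zero}), the moment map of $H\times K_J$ vanishes at $u$. After conjugating, we may assume that $h=s\in\U(1)$.

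\emph{Case 1: $s=\pm1$.} Then $u\in\Ha\otimes E$, where $E\subset\R^8$ is the $s$-eigenspace of $t$. Since $t\neq1$, at most one of $\tau_1,\tau_2,\tau_3$ equals $1$, and at most two equal $-1$. Thus $\dim E\leq4$. By Lemma~\ref{lem:frame}, $E=\R^2_i\oplus\R^2_l$ for some $i\neq l$, and $E$ is spanned by $u^0,\dots,u^3$.

Let $j\in J$. The self-dual and anti-self-dual parts of $\xi_j|_E$ have lengths proportional to $|\alpha_i(\xi_j)\pm\alpha_l(\xi_j)|$. Both are nonzero by (a). Lemma~\ref{lem:frame} now gives $\lambda_j(u)\neq0$, a contradiction.

\emph{Case 2: $s\neq\pm1$.} Under $\U(1)\times K$, the space $R$ is a sum of eight quaternionic lines with weights $(1,\pm\alpha_i)$. The vector $u$ lies in the sum of those lines on which $(s,t)$ acts trivially. Since $s^2\neq1$, these lines have distinct indices $i\in\{1,2,3\}$.

We claim that their weights are linearly independent on $\U(1)\times K_J$. Granting this, the vanishing of the moment map of that torus forces $u=0$, a contradiction.

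If $J=\{1,2\}$, the claim holds because no three vertices of the hexagon are collinear. If $J=\{j\}$ and there are at most two lines, it holds by (a). Finally suppose that $J=\{j\}$ and there are three lines. Then $\tau_i=s^{\eps_i}$ with $\eps_i=\pm1$. The relation $\tau_1\tau_2\tau_3=1$ forces $\eps_1=\eps_2=\eps_3$ and $s^3=1$. So $t$ is an element of order 3 in the circle of $\xi_j$ with $\tau_1=\tau_2$. This is excluded by (b).
\end{proof}

\subsection{Dimension 11}\label{subsec:11}

Let $H=\Sp(1)_a\times\Sp(1)_b\times\Sp(1)_c$ and
\[
R=(\C^2_1\otimes\C^2_2\otimes\C^2_a)\oplus(\C^2_a\otimes\C^2_b\otimes\C^2_c)\oplus(\C^2_b\otimes\C^2_3\otimes\C^2_4)\oplus(\C^2_c\otimes\C^3_5).
\]
Thus $R\cong W^3\oplus U\cong\Ha^{15}$. We write its points as $x=(w_1,w_2,w_3,u)$. The summands are joined according to the tree
\[
\begin{array}{ccccccccc}
1,2&\text{---}&w_1&\overset{a}{\text{---}}&w_2&\overset{b}{\text{---}}&w_3&\text{---}&3,4\\
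&&&&\big|\rlap{$\scriptstyle c$}&&&&\\
&&&&u&\text{---}&5&&
\end{array}
\]

The group $\Sp(1)^4\times\SO(3)$ acts on the factors numbered $1,\dots,5$. Let $K=T^5$ be its maximal torus. An element $t\in K$ has eigenvalues $t_i^{\pm1}$ on $\C^2_i$ and eigenvalues $t_5^{\pm1},1$ on $\C^3_5$. Let $e_1,\dots,e_5$ be the corresponding basis of $\mathfrak k$.

We write $\mu_1,\dots,\mu_5$ for the moment maps of the five factors, so that $\lambda_i=\langle\mu_i,e_i\rangle$. For $e\in\{a,b,c\}$, the equation $\mu_H=0$ says that the two summands adjacent to $e$ have opposite moment maps. We denote either one by $\mu_e$, as the sign will not matter.

Let $A$ be an integral $2\times5$ matrix with columns $A_1,\dots,A_5$, and set $\chi(t)=\prod t_i^{A_i}\in T^2$. The second equation in (\ref{eq:zero}) reads
\begin{equation}\label{eq:lambda}
\lambda_i(x)=\langle\nu(q),A_i\rangle,\qquad i=1,\dots,5.
\end{equation}

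\begin{defn}\label{defn:11}
The matrix $A$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] $A_1,\dots,A_4\in2\Z^2$, $A_5=(1,1)$, and any two columns are linearly independent.
\item[(b)] The vectors $\frac12(A_i\pm A_l)$ for $i<l\leq4$, and $A_i\pm A_5$ for $i\leq4$, are primitive and have both coordinates nonzero.
\item[(c)] For distinct $i,l,m$ and any choice of signs, the points $\pm A_i,\pm A_l,\pm A_m$ are not collinear.
\end{enumerate}
\end{defn}

Assume that $A$ is admissible. Let $Z\subset K$ be the group of $t$ with $t_1,\dots,t_4=\pm1$, $t_1t_2t_3t_4=1$ and $t_5=1$. For $t\in Z$ and $h=(t_1t_2,t_3t_4,1)$, the pair $(h,t)$ acts trivially on $V$. We write $\cS(A)$ for the reduction of $S^{67}$ by $G$.

Fix a complex structure and suppose that $\mu_H^\C(x)=0$. By Lemma~\ref{lem:normal}, either all eight elements $\mu_e^\C$ are nilpotent or none is. In the second case we call $x$ \emph{regular}. For regular $x$, let $I(x)$ be the set of $i\in\{1,\dots,5\}$ such that $\mu_i^\C$ is a multiple of $e_i$.

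\begin{lem}\label{lem:stab}
Let $x$ be regular and $I=I(x)$. There are signs $\eps_1,\dots,\eps_5$ with the following property. An element $t\in K$ extends to an element $(h,t)\in H_\C\times K$ fixing $x$ if and only if
\[
t_i=\pm1\ \text{ for }i\notin I,\ i\leq4,\qquad t_5=1\ \text{ if }5\notin I,\qquad \prod_{i=1}^5t_i^{\eps_i}=1.
\]
The element $h$ is determined by $t$.
\end{lem}

\begin{proof}
An element fixing $x$ commutes with each $\mu_e^\C$. For $i\leq5$ this gives the first two conditions. By Lemma~\ref{lem:normal}, each of $w_1,w_2,w_3,u$ is a sum of two products of eigenvectors of the adjacent $\mu_e^\C$. An element commuting with all the $\mu_e^\C$ therefore fixes such a component exactly when one product of its eigenvalues equals $1$. The conditions at $w_1$, $w_3$ and $u$ determine $h_a$, $h_b$ and $h_c$ in terms of $t$. The condition at $w_2$ then becomes $\prod t_i^{\eps_i}=1$.
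\end{proof}

If $(x,q)\in N$ with $x$ regular and $i,l\in I(x)$, then Lemma~\ref{lem:member} applies to $\gamma=\eps_ie_i-\eps_le_l$ and gives
\begin{equation}\label{eq:special}
\langle\nu^\C(q),\eps_iA_i-\eps_lA_l\rangle=0.
\end{equation}
So the special members which arise from regular points sit at the sums and differences of the columns of $A$.

\begin{thm}\label{thm:smooth11}
If $A$ is admissible, then $G$ acts freely on $N$.
\end{thm}

\begin{proof}
Let $(h,t)$ fix $(x,q)\in N$. Note that $\chi_j(t)=1$ whenever $q_j\neq0$.

\emph{Case 1: $x$ is regular for some complex structure.} Use that complex structure, and put $I=I(x)$. By Lemma~\ref{lem:stab} it suffices to show that $t\in Z$. If $I=\emptyset$, or $I=\{i\}$ with $i\leq4$, this is immediate from that lemma.

In the remaining cases there is some $i\in I$, and $\lambda_i^\C\neq0$ because $\mu_i^\C\neq0$. So $\nu^\C\neq0$ by (\ref{eq:lambda}). Condition (c) and (\ref{eq:special}) then give $|I|\leq2$.

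Suppose that $I=\{5\}$. Then all $t_i=\pm1$, so $\chi_1(t)=\chi_2(t)=t_5$. Some $q_j$ is nonzero. Hence $t_5=1$ and $t\in Z$.

Suppose that $I=\{i,l\}$ with $i<l$. By (\ref{eq:special}) and (b), both coordinates of $\nu^\C$ are nonzero, so $\chi(t)=1$. Put $\theta=t_l^{-\eps_l}$. Then $t_i^{\eps_i}=\pm\theta$, and since $A_1,\dots,A_4$ are even,
\[
1=\chi(t)=\theta^{\,\eps_iA_i-\eps_lA_l}.
\]
By (b), this gives $\theta=\pm1$ if $l\leq4$ and $\theta=1$ if $l=5$. In both cases $t\in Z$.

\emph{Case 2: $x$ is regular for no complex structure, and $\nu(q)\neq0$.} Lemma~\ref{lem:conformal} applies to all eight $\mu_e$. In particular, $\mu_i=0$ if and only if $\lambda_i=0$. By (\ref{eq:lambda}) and (a), this happens for at most one $i\in\{1,\dots,5\}$.

Suppose that $\mu_1=0$, so that $\mu_2,\dots,\mu_5$ are nonzero. Lemma~\ref{lem:vanish} gives, in turn, $\mu_a=0$, $\mu_b\neq0$, $\mu_c=0$ and $u=0$. Then $\mu_5=0$, a contradiction. By symmetry $\mu_1,\dots,\mu_4$ are all nonzero. Lemma~\ref{lem:vanish} now shows that $\mu_a,\mu_b,\mu_c$ are nonzero too.

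It follows that $h_a,h_b,h_c$ and $t_1,\dots,t_4$ are all $\pm1$. If $\mu_5\neq0$, then $t_5=1$. If $\mu_5=0$, choose $j$ with $q_j\neq0$; then again $t_5=\chi_j(t)=1$. So $(h,t)$ acts trivially on $\Ha^2$ and by a sign on each summand of $R$. All four components of $x$ are nonzero, so these signs are $+1$. Thus $(h,t)$ is trivial in $G$.

\emph{Case 3: $x$ is regular for no complex structure, and $\nu(q)=0$.} We show that this does not occur. Here $q=0$, and $\mu_1=\dots=\mu_5=0$ by (\ref{eq:lambda}) and Lemma~\ref{lem:conformal}.

Fix any complex structure. For $e\in\{a,b,c\}$ define a Hermitian endomorphism $\eta_e$ of $\C^2_e$ as follows. If $\mu_e^\C=0$, set $\eta_e=0$. Otherwise let $\eta_e$ be $+1$ on the kernel of the nilpotent $\mu_e^\C$ and $-1$ on its orthogonal complement. Put $\eta=(\eta_a,\eta_b,\eta_c)\in\sqrt{-1}\,\mathfrak h$.

We claim that only nonnegative weights of $\eta$ occur in $x$. For $w_1,w_2,w_3$ this is read off from the first three rows of the table in Lemma~\ref{lem:normal}. The third row can occur only for $w_2$, because $\mu_1=\dots=\mu_4=0$. For $u$ it follows from the last statement of that lemma.

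Since $\mu_H^\R(x)=0$, we have $(\eta x,x)=0$, and therefore $\eta x=0$. Then $\eta_e$ commutes with $\mu_e^\C$, which is possible only if $\mu_e^\C=0$. The complex structure was arbitrary, so $\mu_a=\mu_b=\mu_c=0$. Lemma~\ref{lem:vanish} gives $x=0$, which contradicts $|(x,q)|=1$.
\end{proof}

\section{Consequences}\label{sec:conseq}

\subsection{Second Betti numbers}

\begin{thm}\label{thm:b19}
For an admissible basis, $\cS(\xi_1,\xi_2)$ is connected and simply connected, and $H_2(\cS(\xi_1,\xi_2),\Z)=\Z^2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:split} and the proof of Theorem~\ref{thm:smooth19}, it remains to see that $\Sigma_j$ is connected.

As an affine variety, the cone over $\cS_0$ is the cone over the Grassmannian of isotropic 2-planes in $\C^8$, in its Pl\"ucker embedding. The Picard group of this Grassmannian is generated by the hyperplane class. So the hyperplane section $\{\lambda_j^\C=0\}$ is irreducible, and hence so is its affine quotient by the complexified circle of $\xi_j$. By the Kempf--Ness theorem, that quotient is the cone over $\Sigma_j/S^1$. An irreducible variety of positive dimension stays connected when a point is removed. Thus $\Sigma_j/S^1$ and $\Sigma_j$ are connected.
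\end{proof}

\begin{thm}\label{thm:b11}
For an admissible matrix $A$, the reduction $\cS(A)$ is a compact 3-Sasaki manifold of dimension 11, and it has a component with $b_2\geq5$.
\end{thm}

\begin{proof}
We have $\dim_\Ha V=17$ and $\dim G=14$. By Theorem~\ref{thm:smooth11}, it suffices to find a component of $\cS(A)$ to which Proposition~\ref{prop:lower} applies. Fix a complex structure. Let $Y$ be the set of $(x,q)\in V$ which satisfy the complex part of (\ref{eq:zero}) and have $x$ regular.

\emph{Step 1: $Y$ is connected.} Let $f_\pm$ be the standard basis of each $\C^2$, and let $n_\pm\in\C^3$ be null weight vectors of $K$. Let $D$ be the set of regular solutions of $\mu_H^\C=0$ of the form
\[
w_m=y_mf_+f_+f_++y_m'f_-f_-f_-\quad(m=1,2,3),\qquad u=y_4f_+\otimes n_-+y_4'f_-\otimes n_+.
\]
The equation $\mu_H^\C=0$ says that the four products $y_my_m'$ are fixed nonzero multiples of one another. So $D\cong(\C^*)^5$.

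The summands of $R$ are joined along a tree. Hence Lemma~\ref{lem:normal} shows that every regular solution of $\mu_H^\C=0$ has the form $gx_0$, with $x_0\in D$ and $g\in\SL(2,\C)^8$. Here the factor numbered 5 acts through $\SO(3,\C)$. The numbers $\lambda_i^\C(x_0)$ are nonzero, and
\[
\lambda_i^\C(gx_0)=\kappa(g_i)\,\lambda_i^\C(x_0),\qquad \kappa\begin{pmatrix}p&r\\r'&p'\end{pmatrix}=pp'+rr'.
\]
The map $\kappa:\SL(2,\C)\to\C$ is open and onto. Its fiber over $z$ is the product of the connected curves $pp'=(z+1)/2$ and $rr'=(z-1)/2$.

Consider the set of triples $(x_0,q,g)$ for which $(gx_0,q)$ satisfies the complex part of (\ref{eq:lambda}). Its projection to $D\times\Ha^2$ is open and onto, with connected fibers. So this set is connected, and it maps onto $Y$.

The function $\det\mu_1^\C$ is $G_\C$-invariant and does not vanish on $Y$. The Kempf--Ness theorem therefore maps $Y$ continuously to the punctured cone over $\cS(A)$. In particular $N\neq\emptyset$, and the image lies over a single component $\cS'$. Taking $q=0$ and $\kappa(g_i)=0$ for $i=1,\dots,5$, we obtain a point of $N'$ with $q=0$.

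\emph{Step 2: points on the special members.} On $D$ we have $I=\{1,\dots,5\}$. Lemma~\ref{lem:stab} and the argument of Lemma~\ref{lem:member} show that the five numbers $\lambda_i^\C(x_0)$ agree up to sign.

Let $l\in\{2,\dots,5\}$ and $\eps=\pm1$, and put $\gamma=e_1-\eps e_l$. Choose $q$ such that $\nu^\C(q)$ is nonzero and annihilates $A_1-\eps A_l$. Then $\langle\nu^\C(q),A_1\rangle\neq0$ by Definition~\ref{defn:11}(a). Choose $x_0\in D$ with $\lambda_1^\C(x_0)=\langle\nu^\C(q),A_1\rangle$.

Take $g_1=g_a=g_b=g_c=1$. Take $g_l$ to be the identity or a Weyl element, so that the $l$th equation in (\ref{eq:lambda}) holds. Choose the remaining $g_i$ to solve the other three equations. Then $x=gx_0$ satisfies $(x,q)\in Y$ and $1,l\in I(x)$.

By Lemma~\ref{lem:stab}, one of $e_1\pm e_l$ extends to an element annihilating $x$. That element pairs to zero with $\lambda^\C(x)$, so it is $(h,\gamma)$ for some $h$. The elements $\mu_a^\C,\mu_b^\C,\mu_c^\C$ are diagonal, so $h$ is diagonal and lies in $\mathfrak h$.

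Put $\zeta=(h,\gamma,\chi_*\gamma)$, and let $G^\zeta$ be the centralizer of $(h,\gamma)$ in $G$. The closure of the $G^\zeta_\C$-orbit of $(x,q)$ contains a point $y$ at which the real moment map of $G^\zeta$ vanishes. This point is annihilated by $\zeta$. So $\mu^\R(y)$ lies in the Lie algebra of $G^\zeta$, and is therefore zero. Also $y\in Y$. Hence $y/|y|$ is a point of $N'$ whose component in $R$ is annihilated by $(h,\gamma)$.

The vectors $e_1\pm e_l$ span $\mathfrak k$, so Proposition~\ref{prop:lower} gives $b_2(\cS')\geq5$.
\end{proof}

\subsection{Other homogeneous spaces}

The construction of Section~\ref{subsec:19} requires circles which act freely on the zero sets of their moment maps in $\cS_0$. Applied to a sphere it produces toric manifolds, which obey (\ref{eq:BGM}). The next result shows that no other homogeneous space takes it past dimension 19.

\begin{prop}
Let $\cS_0$ be a homogeneous 3-Sasaki manifold of dimension greater than 19 which is not covered by a sphere. Then no circle of automorphisms acts freely on the zero set of its moment map.
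\end{prop}

\begin{proof}
The cone over $\cS_0$ is the minimal nilpotent orbit of a simple Lie algebra $\mathfrak g$ which is not of type $C$ \cite{BGM94,BG99}. Choose a maximal torus containing the circle, and let $\iota$ be the involution in the circle. By the assumption on the dimension, either the long roots of $\mathfrak g$ contain a system of type $A_4$, or $\mathfrak g$ is of type $B_4$ or $F_4$.

In the first case, $\iota$ acts on the root $(i,j)$ of $A_4$ by $\delta_i\delta_j$ for certain signs $\delta_1,\dots,\delta_5$. Three of these signs agree, so $\iota$ fixes a subalgebra of type $A_2$. In the second case, the fixed algebra of $\iota$ is $\mathfrak{so}_m\oplus\mathfrak{so}_{9-m}$, $\mathfrak{so}_9$ or $\mathfrak{sp}_6\oplus\mathfrak{sl}_2$. Each of these contains a subalgebra of type $C_2$ generated by root spaces, whose long roots are long in $\mathfrak g$.

The minimal orbit of this subalgebra is a hyper-K\"ahler subcone, invariant under the torus and fixed pointwise by $\iota$. It is the reduction of $\Ha^3$ by a circle, or $\Ha^2/\pm1$. The zero set of our moment map in it is defined by two linear conditions on three Hopf maps, or by one linear condition on two. It therefore contains a nonzero point, and $\iota$ fixes that point.
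\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Dimension 19}

For an integer $r\geq0$ let
\[
\xi_1=(1,2,-3),\qquad \xi_2=(1+3r,\ 3+6r,\ -4-9r).
\]
The first two coordinates have determinant $1$, so this is a basis of $\Lambda$. It is admissible, because the absolute values of the coordinates of each vector are distinct and nonzero, and $\alpha_2-\alpha_1$ takes the values $1$ and $2+3r$.

\begin{proof}[Proof of Theorem~\ref{thmint:19}]
By Theorems~\ref{thm:smooth19} and~\ref{thm:b19}, it remains to show that these bases give infinitely many different 3-Sasaki structures.

Fix a complex structure. Let $n_3\in\R^2_3\otimes\C$ and $n_4\in\R^2_4\otimes\C$ be null vectors of unit length, with $n_3$ of weight $\alpha_3$. Put
\[
u=f_+\otimes n_3+f_-\otimes n_4\in\C^2\otimes\C^8=R.
\]
Then $\mu_H(u)=0$ and $\lambda^\C(u)=0$, while $\lambda^\R(u)$ is a nonzero multiple of $\alpha_3$. In a solution $(u,q)$ of (\ref{eq:zero}), each $q_j$ therefore has exactly one nonzero complex coordinate. The circle of $\xi_j$ acts on this coordinate with weight $-\operatorname{sign}\alpha_3(\xi_j)$.

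The Reeb flow multiplies $(u,q)$ by $\theta\in\U(1)$. An element $(h,t)$ undoes this exactly when $h=s$ is diagonal and
\[
\theta s\tau_3=1,\qquad\theta s^{-1}=1,\qquad\theta\,\chi_j(t)^{-\operatorname{sign}\alpha_3(\xi_j)}=1\quad(j=1,2).
\]
These equations have a solution if and only if $\theta^d=1$, where
\[
d=2+|\alpha_3(\xi_1)|+|\alpha_3(\xi_2)|=9+9r.
\]
So the Reeb action has an isotropy group of order $9+9r$. A circle action on a compact manifold has only finitely many isotropy groups. Hence each isomorphism class occurs for only finitely many $r$.
\end{proof}

\subsection{Dimension 11}

Let
\[
A=\begin{pmatrix}6&0&4&2&1\\0&2&-4&6&1\end{pmatrix}.
\]

\begin{proof}[Proof of Theorem~\ref{thmint:11}]
We check Definition~\ref{defn:11}. Condition (a) is clear. The vectors $\frac12(A_i\pm A_l)$ are
\[
\begin{array}{c|cccccc}
il&12&13&14&23&24&34\\ \hline
+&(3,1)&(5,-2)&(4,3)&(2,-1)&(1,4)&(3,1)\\
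-&(3,-1)&(1,2)&(2,-3)&(-2,3)&(-1,-2)&(1,-5)
\end{array}
\]
and the vectors $A_i\pm A_5$ are
\[
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
+&(7,1)&(1,3)&(5,-3)&(3,7)\\
-&(5,-1)&(-1,1)&(3,-5)&(1,5)
\end{array}
\]
This gives (b).

The vectors $\frac12A_1,\dots,\frac12A_4$ represent the four classes of $\Z^2$ modulo 2, and no three of these classes are collinear. This gives (c) for triples not involving $A_5$. No two vectors in the second table are proportional, which gives (c) for the remaining triples.

By Theorem~\ref{thm:b11}, the 3-Sasaki 11-manifold $\cS(A)$ has a component with $b_2\geq5$. That component has positive Ricci curvature, so its fundamental group is finite. Its universal cover is a compact simply connected 3-Sasaki manifold. Real cohomology injects under a finite cover, so the cover also has $b_2\geq5$.
\end{proof}

\end{document}
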